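# A short proof of de Jeu's bound for the kernel of the tame symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a regular projective curve of arithmetic genus $t$ over a field, with a rational point $O$. De Jeu computed $K_2(k(C))$ modulo the symbols of functions in $H^0(C,\mathcal O_C(3tO))$, and showed that the subgroup they generate contains the kernel of the tame symbol. We prove his theorem, with the same bound, from two short lemmas. The main step is a single count of unknowns against equations. His theorem on the filtration by degrees of points follows as a corollary, and the argument extends to curves without a rational point.

## 1. Introduction

Let $C$ be a regular irreducible curve, projective over an arbitrary field $k$, with $H^0(C,\mathcal O_C)=k$. Let $t$ be its arithmetic genus and $F$ its function field. "Point" means closed point. We write $H^0(D)=H^0(C,\mathcal O_C(D))\subset F$, and $W^*=W\setminus\{0\}$ for a vector space $W$. The tame symbol is
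$$
T=(T_P):K_2(F)\to\bigoplus_P k(P)^*,\qquad
T_P\{u,v\}=(-1)^{\operatorname{ord}_P(u)\operatorname{ord}_P(v)}\,\frac{u^{\operatorname{ord}_P(v)}}{v^{\operatorname{ord}_P(u)}}(P).
$$

Until Section 5, fix a $k$-rational point $O$. For $n\ge0$ put
$$
V_n=H^0(nO),\qquad
L_n=\big\langle\{a,b\}:a,b\in V_n^*\big\rangle,\qquad
S_n=\{O\}\cup\{P:H^0(nO-P)\ne0\}.
$$
Thus $S_n$ consists of $O$ and the zeros of the elements of $V_n^*$. Let $F_n\subseteq K_2(F)$ be generated by the symbols $\{u,v\}$ for which all zeros and poles of $u$ and $v$ are points of degree at most $n$.

**Theorem A.** *For every $n\ge3t$, the tame symbol induces an isomorphism*
$$
K_2(F)/L_n\ \xrightarrow{\ \sim\ }\ \bigoplus_{P\notin S_n}k(P)^*.
$$
*In particular, $T$ and its restriction $L_n\to\bigoplus_{P\in S_n}k(P)^*$ have the same kernel and cokernel.*

**Theorem B.** *For every $d\ge3t+1$, the tame symbol induces isomorphisms*
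$$
F_d/F_{d-1}\ \xrightarrow{\ \sim\ }\bigoplus_{P\ne O,\ \deg P=d}k(P)^*,
\qquad
K_2(F)/F_{d-1}\ \xrightarrow{\ \sim\ }\bigoplus_{P\ne O,\ \deg P\ge d}k(P)^*.
$$
*In particular, $T$ and its restriction $F_{d-1}\to\bigoplus_{P=O\text{ or }\deg P<d}k(P)^*$ have the same kernel and cokernel.*

### Previous work

For $t=0$ these statements go back to the computation of $K_2(k(x))$ by Milnor and Tate [M1, Theorem 2.3]. For global fields, Bass and Tate [BT] showed that the tame kernel lies in the subgroup generated by symbols of $S$-units, for a finite set $S$. Groenewegen [G] gave an explicit bound for $S$ valid for every number field.

For curves over an arbitrary field, the results are due to de Jeu [dJ]. Theorem B is his Theorem 1.3. Theorem A with $t\ge1$ and $n=3t$ is his Theorem 1.4. His is the only proof I know of.

That proof first establishes Theorem B, and then descends from $F_{3t}$ to $L_{3t}$ along a second filtration. It uses two families of auxiliary functions and eight lemmas (3.5, 3.7, 3.10, 3.11 and 4.4–4.7). These involve six different linear maps between Riemann–Roch spaces, and an iterated reduction of pole orders.

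### What is new

The main contribution is the proof, which rests on two changes.

1. **We filter by pole order at $O$, not by degrees of points.** Each point that appears at step $n+1$ is then a zero of a unique monic function $f$ of pole order $n+1$. The symbol of two such functions is reduced by subtracting one function from the other.
2. **We compute modulo $f$, not modulo the point.** The quotient on division by $f$ then lies automatically in $V_n$. The reduction to normal form becomes one linear system, with at least $3(n+1-t)$ unknowns and at most $2(n+1)$ equations. The first number exceeds the second exactly when $n\ge3t$.

This proves Theorem A directly, in Section 3. Section 4 deduces Theorem B. Section 5 removes the rational point from Theorem A, a generalisation that [dJ] anticipates but does not carry out.

Several ingredients are borrowed. The outline is that of Milnor and Tate. Representing residue classes by quotients of small elements is familiar from Tate's method [BT, G]. The normal form $\{a/b,f\}$ appears in [dJ], as does the device of splitting off a divisor of degree between $t+1$ and $2t$. No result of [dJ], [BT] or [G] is assumed.

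## 2. Standard facts

By Matsumoto's theorem [M2, Theorem 11.1], $K_2(F)$ is generated by bimultiplicative symbols $\{u,v\}$, subject to $\{u,1-u\}=0$ for $u\ne0,1$. These relations imply $\{u,v\}=-\{v,u\}$ and $\{u,u\}=\{-1,u\}$.

Principal divisors have degree $0$, and Riemann's inequality holds [L, §7.3]:
$$
\dim H^0(D)\ge\deg D+1-t.
$$
In particular $\dim V_n\ge n+1-t$. For an effective divisor $Z$ not containing $O$, counting multiplicities,
$$
\deg Z\le n-t\quad\Longrightarrow\quad\text{some element of }V_n^*\text{ vanishes on }Z. \tag{1}
$$
Hence every point lies in some $S_n$, and the ring $A=\bigcup_nV_n$ of functions regular outside $O$ has fraction field $F$. It follows that $K_2(F)=\bigcup_nL_n$.

Finally, for a $k$-subspace $W\subseteq k(P)$,
$$
2\dim W>\deg P\quad\Longrightarrow\quad k(P)^*=\{a/b:a,b\in W^*\}, \tag{2}
$$
because $W\cap\alpha W\neq0$ for every $\alpha\in k(P)^*$ (compare [dJ, Lemma 1.5]).

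## 3. Proof of Theorem A

Fix $n\ge3t$. Write $V=V_n$, and let $U\subseteq F^*$ be the group generated by $V^*$, so that $\{U,U\}\subseteq L_n$. If $P\notin S_n$, evaluation embeds $V$ in $k(P)$. So the elements of $U$ are units at $P$, and $T_P$ is trivial on $L_n$.

Call the points of $S_{n+1}\setminus S_n$ *new*. We will show that
$$
T:\ L_{n+1}/L_n\longrightarrow\bigoplus_{P\text{ new}}k(P)^* \tag{3}
$$
is an isomorphism.

Fix a uniformiser $\pi$ at $O$, and call $f\in V_{n+1}$ *monic* if $(\pi^{n+1}f)(O)=1$. Every element of $V_{n+1}\setminus V$ is a constant multiple of a monic function, and two monic functions differ by an element of $V$. Therefore each new point $P$ is a zero of exactly one monic function, which we call $f_P$.

The zero divisor $Z$ of a monic $f$ has degree $n+1$. The ideal $fA$ consists of the elements of $A$ that vanish on $Z$, so $\dim A/fA\le n+1$. Comparing pole orders at $O$ gives
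$$
V_{2n}\cap fA\subseteq fV. \tag{4}
$$

**Lemma 1.** *If $f$ is monic and $f\notin U$, then its zero divisor is $P+E$, where $P$ is new and $E$ is effective of degree at most $t$.*

*Proof.* Write the zero divisor as a sum $Y+E$ of effective divisors, with $Y$ minimal subject to $\deg Y>t$. Then $\deg E\le n-t$, so by (1) some $b\in V^*$ vanishes on $E$.

No $a\in V^*$ vanishes on $Y$. Otherwise (4) would give $ab=fg$ with $g\in V^*$, and so $f\in U$. Hence $\deg Y>n-t\ge2t$ by (1), and $\deg E\le t$.

By minimality, every proper effective subdivisor of $Y$ has degree at most $t$. So $Y$ is not a sum of two of them, which means that $Y$ is a single point $P$. It is a zero of $f$ but of no element of $V^*$, so it is new. ∎

If $P$ is new, then $f_P\notin U$, because $f_P$ vanishes at $P$. Points of degree at most $t$ lie in $S_n$ by (1). So Lemma 1 gives
$$
\operatorname{div}(f_P)=P+E_P-(n+1)O,\qquad E_P\ge0,\quad\deg E_P\le t. \tag{5}
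$$
In particular, $f_P$ has a simple zero at $P$ and is a unit at every other new point. Lemma 1 also shows that every monic function either lies in $U$ or is some $f_P$.

**Lemma 2.** *Let $P$ be new. The classes of the symbols $\{a/b,f_P\}$ with $a,b\in V^*$ form a subgroup $G_P$ of $L_{n+1}/L_n$, and $T_P:G_P\to k(P)^*$ is an isomorphism.*

*Proof.* Write $f=f_P$, and let $\equiv$ denote congruence modulo $L_n$. The set $G_P$ contains $0$ and is closed under negation. To see that it is closed under addition, take $a,b,a',b'\in V^*$ and consider the linear map
$$
V^3\to(A/fA)^2,\qquad(x,y,z)\mapsto(bx-ay,\ b'y-a'z).
$$
Since $n\ge3t$, we have
$$
3(n+1-t)>2(n+1). \tag{6}
$$
So the kernel contains a triple $(x,y,z)\ne(0,0,0)$. Both $bx-ay$ and $b'y-a'z$ vanish at $P$, and $V$ embeds in $k(P)$. Thus if one of $x,y,z$ were zero, all three would be. Hence $x,y,z\in V^*$.

Put $u=ay/(bx)\in U$. By (4), $bx-ay=fg$ with $g\in V$. If $g=0$, then $u=1$. Otherwise $g/(bx)\in U$, and
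$$
0=\{u,1-u\}=\{u,f\}+\{u,\,g/(bx)\}\equiv\{u,f\}.
$$
In either case $\{a/b,f\}\equiv\{x/y,f\}$. In the same way $\{a'/b',f\}\equiv\{y/z,f\}$. Adding gives
$$
\{a/b,f\}+\{a'/b',f\}\equiv\{x/z,f\},
$$
so $G_P$ is a subgroup.

By (5), $T_P\{a/b,f\}=a(P)/b(P)$. This equals $1$ only if $a=b$, so $T_P$ is injective on $G_P$. It is surjective by (2), because (6) gives $2\dim V>n+1\ge\deg P$. ∎

*End of the proof of Theorem A.* Every element of $V_{n+1}^*$ lies in $U$ or is a constant multiple of some $f_P$. So $L_{n+1}/L_n$ is generated by the symbols $\{a,f_P\}$ and $\{f_Q,f_P\}$, with $a\in V^*$ and $P,Q$ new.

The classes of $\{a,f_P\}$ and of $\{f_P,f_P\}=\{-1,f_P\}$ lie in $G_P$. For $Q\ne P$, put $c=f_P-f_Q\in V^*$. Expanding the relation $\{f_Q/f_P,\ c/f_P\}=0$ gives
$$
\{f_Q,f_P\}=\{-c,f_P\}-\{c,f_Q\}.
$$
Hence the first map in
$$
\bigoplus_{P\text{ new}}G_P\longrightarrow L_{n+1}/L_n\xrightarrow{\ T\ }\bigoplus_{P\text{ new}}k(P)^*
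$$
is surjective. By (5), $T_Q$ is trivial on $G_P$ for new $Q\ne P$, so the composite is bijective by Lemma 2. Therefore (3) is an isomorphism.

This holds for every $n\ge3t$. By induction and the five lemma, $T$ maps $L_m/L_n$ isomorphically onto $\bigoplus_{P\in S_m\setminus S_n}k(P)^*$ for all $m\ge n$. Taking the union over $m$ gives the isomorphism of Theorem A. The assertion about kernels and cokernels follows from the snake lemma. ∎

## 4. Proof of Theorem B

Put $S=S_{3t}$. By Theorem A, the map
$$
T':K_2(F)\to B=\bigoplus_{P\notin S}k(P)^*
$$
induced by $T$ is surjective with kernel $L_{3t}$. Let $B_m\subseteq B$ be the sum of the terms with $\deg P\le m$. We claim that
$$
F_m=(T')^{-1}(B_m)\qquad\text{for }m\ge3t. \tag{7}
$$
Clearly $L_{3t}\subseteq F_m$ and $T'(F_m)\subseteq B_m$. It remains to show that $T'(F_m)$ contains the summand $k(P)^*$ for each $P\notin S$ of degree $r\le m$. We use induction on $r$.

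By (1), $r>2t$. The space $V_{r-1}$ embeds in $k(P)$ for degree reasons, and has dimension at least $r-t>r/2$. By (2), any $\alpha\in k(P)^*$ equals $a(P)/b(P)$ for some $a,b\in V_{r-1}^*$.

The point $P$ is new for some $n\ge3t$, so there is a function $f_P$ as in (5). The symbol $\{a/b,f_P\}$ lies in $F_m$. Its image under $T'$ is $\alpha$ at $P$, and is otherwise supported at points of degree less than $r$. The induction hypothesis removes those components, which proves (7).

All points of $S\setminus\{O\}$ have degree at most $3t$. So (7) for $m=d-1$ and $m=d$ gives both isomorphisms of Theorem B. The last assertion again follows from the snake lemma. ∎

**Remark.** De Jeu's intermediate result [dJ, Proposition 4.8] also follows. For $2t\le m\le3t$, his group $F'_m$ is generated by $L_{3t}$ and the symbols $\{a,h_P\}$ with $a\in V_{3t}^*$, $P\notin S$ and $\deg P\le m$. Here $h_P$ is a function whose divisor outside $S$ is $P$. The image $T'\{a,h_P\}$ is $a(P)$ at $P$ and trivial elsewhere. By (2) these images generate $B_m$. So $F'_m=(T')^{-1}(B_m)$, which gives that proposition.

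## 5. Curves without a rational point

This section is not needed for Theorems A and B. Let $O$ now be a point of any degree $e$, and define $V_n$, $L_n$, $S_n$ and $A$ as before. Then $\dim V_n\ge ne+1-t$, and (1) holds with $ne-t$ in place of $n-t$.

**Theorem C.** *The conclusions of Theorem A hold whenever $ne\ge3t+2e-2$.*

For $e=1$ this is exactly Theorem A.

*Proof.* Refine the filtration $(V_n)$ into steps
$$
V_n\subseteq V\subset V'\subseteq V_{n+1},\qquad\dim V'/V=1.
$$
Attach groups of symbols $L_V\subseteq L_{V'}$ and sets of points $S_V\subseteq S_{V'}$ to these spaces, as we did to $V_n$. Let $U=\langle V^*\rangle$, and call the points of $S_{V'}\setminus S_V$ new. It suffices to prove the analogue of (3) for $L_{V'}/L_V$.

Call the elements of one fixed nonzero coset of $V$ in $V'$ monic. As before, each new point $P$ is a zero of a unique monic $f_P$. A monic $f$ has a pole of exact order $n+1$ at $O$. So its zero divisor has degree $(n+1)e$, and $\dim A/fA\le(n+1)e$. In place of (4) we use
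$$
V_{2n+1}\cap fA\subseteq fV_n\subseteq fV. \tag{4'}
$$

In Lemma 1, choose $Y$ minimal subject to $\deg Y>t+e-1$. Then $\deg E\le ne-t$, so $b$ can be taken in $V_n^*$. In particular $E$ is supported in $S_V$. By (4′), no $a\in V^*$ vanishes on $Y$. Hence $\deg Y>ne-t\ge2(t+e-1)$, and minimality again makes $Y$ a single new point. So $f_P$ has a simple zero at $P$ and is a unit at the other new points, and every monic function lies in $U$ or is some $f_P$.

In Lemma 2, keep $a,b,a',b'\in V^*$, but take the unknowns $x,y,z$ in $V_n$, so that (4′) applies. Inequality (6) becomes
$$
3(ne+1-t)>2(n+1)e,
$$
which is the hypothesis. It also gives $2\dim V>(n+1)e\ge\deg P$. The rest of Section 3 applies unchanged. ∎
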